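\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathcal P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\MA}{MA}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill\rule{.5em}{.5em}\medskip}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{Divergence-free positive tensors are dominated by cofactors of Hessians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Serre's inequalities bound the integral of $(\det A)^{\frac1{d-1}}$ for a
divergence-free, positive semi-definite $d\times d$ tensor $A$. We prove that
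such a tensor lies below $\lambda$ times the cofactor of the Hessian of a
normalized convex function, with $1\le\lambda\le d$, and that Serre's bounds can
be multiplied by $\lambda^{\frac1{d-1}}\frac{d-\lambda}{d-1}\le1$. When $d\ge3$,
this factor is optimal for every $\lambda$, both on a torus and in a ball. We
deduce stability in total variation, with the optimal exponent, and the cases of
equality without any regularity assumption.
\end{abstract}

\paragraph{Notations.}
Throughout, $d\ge2$. We write ${\bf Sym}_d^+$ and ${\bf SPD}_d$ for the positive
semi-definite and positive definite symmetric matrices. Inequalities between
matrices are those of quadratic forms. For symmetric matrices, $M:N=\Tr(MN)$,
$\widehat M$ is the cofactor matrix, and $|M|$ is the sum of the moduli of the
eigenvalues. Thus $|M|=\Tr M$ if $M\ge0$.

A {\em tensor} is a Radon measure $A$ with values in the symmetric matrices, and
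$|A|$ is its total variation. By $\det A$ we always mean the determinant of the
density of its absolutely continuous part. If $\Gamma$ is a lattice, $\av f$ is
the mean value of a $\Gamma$-periodic function or measure. The open unit ball is
$B_1$, so that $|S^{d-1}|=d|B_1|$. Mollifiers $\eta_r$ are even, non-negative
and supported in $B_r$.

For a convex function $\theta$, we distinguish the measure ${\rm D}^2\theta$
from the pointwise Hessian $\nabla^2\theta$, defined almost everywhere. The
measures $\Cof\theta$ and $\MA\theta$ are the weak limits of the cofactor matrix
and of the determinant of $\nabla^2(\eta_r*\theta)$; see Section
\ref{ss:facts}.

\section{Motivations}

We study the following objects, introduced by D. Serre \cite{S1,S2}.

\begin{defin}
A {\em DPT} is a tensor $A\ge0$ whose row-wise divergence $\Div A$ vanishes. It
is {\em special} if $A=\Cof\theta$ for some convex function $\theta$.
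\end{defin}

\subsection{What is known}

The main results of \cite{S1} are the inequalities
\begin{equation}\label{Sper}
\av{(\det A)^{\frac1{d-1}}}\le(\det\av A)^{\frac1{d-1}}
\end{equation}
for a periodic DPT, and
\begin{equation}\label{Sconv}
\int_\Omega(\det A)^{\frac1{d-1}}dx\le\frac1{d|S^{d-1}|^{\frac1{d-1}}}
\left(\|A\vec n\|_{L^1(\partial\Omega)}
+\|\Div A\|_{{\mathcal M}(\Omega)}\right)^{\frac d{d-1}}
\end{equation}
for a tensor $A\ge0$ in a bounded convex domain. Both are proved by solving a
Monge--Amp\`ere equation. Serre identifies the extremals as special tensors when
$\det A$ is smooth and bounded above and below, and he expects that smoothness
and the lower bound are unnecessary.

The inequalities have since been extended to measures and to the whole space
\cite{S2}, to other boundary conditions \cite{S3}, and to the duals of the
G{\aa}rding cones by Guerra, Rai\c t\u a \& Schrecker \cite{GRS}. The latter
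paper and that of Pham \cite{Ph} describe the equality cases among smooth
tensors. De Rosa \& Tione \cite{DT} showed that the integrability exponent
cannot be raised. To our knowledge, the literature contains neither a stability
estimate for (\ref{Sper}) or (\ref{Sconv}) among general DPTs, nor a description
of the rough extremals.

There is a reason for this. The transport proof compares $A$ with a special
tensor through the arithmetic-geometric mean inequality, and this comparison
carries the weight $(\det A)^{\frac1{d-1}}$. It does not determine the size of
$A$ where the determinant is small, although most of the mass of $A$ may sit
there.

\subsection{Comparison from above}

We ask instead whether $A$ lies {\em below} a special tensor. If
$A\le\Cof\theta$, then $(\det A)^{\frac1{d-1}}\le\det\nabla^2\theta$, which
explains the gain of integrability. Moreover the norm of $\Cof\theta-A$ is its
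trace, a linear quantity that is easy to integrate.

When $d=2$, every DPT in the plane is special, by means of its Airy potential.
For $d\ge3$, special tensors depend on a single scalar function and form a thin
class. It is nevertheless large enough to dominate every DPT, at a cost governed
by the function
$$\Phi(\lambda):=\lambda^{\frac1{d-1}}\,\frac{d-\lambda}{d-1}\,,
\qquad0\le\lambda\le d.$$
We have $\Phi'(\lambda)=-w(\lambda)(\lambda-1)$, where
$w(\lambda)=\frac d{(d-1)^2}\lambda^{\frac1{d-1}-1}$ is positive and
non-increasing. Thus $\Phi$ is maximal at $\Phi(1)=1$, and decreases strictly on
$[1,d]$ to $\Phi(d)=0$. The ratio
$$\frac{1-\Phi(\lambda)}{(\lambda-1)^2}=\int_0^1w(1+t(\lambda-1))\,t\,dt$$
is non-increasing. Its values at both ends of $[1,d]$ give
\begin{equation}\label{quad}
\left(\frac{\lambda-1}{d-1}\right)^2\le1-\Phi(\lambda)\le
\frac d2\left(\frac{\lambda-1}{d-1}\right)^2,\qquad1\le\lambda\le d.
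\end{equation}

The results are stated in Sections \ref{s:gen} and \ref{s:gas}. They rest on one
construction, given in Section \ref{s:constr}, which uses neither optimal
transport nor Serre's inequalities. The remaining sections complete the proofs.

\section{General statements}\label{s:gen}

\subsection{Periodic case}

Let $A$ be a $\Gamma$-periodic DPT with $\av A\in{\bf SPD}_d$. (If $\av A$ is
singular, both sides of (\ref{Sper}) vanish.) We define
$$\lambda(A):=\inf\left\{\lambda\ :\ A\le\lambda\Cof\theta,\
\theta\hbox{ convex},\ {\rm D}^2\theta\ \Gamma\hbox{-periodic},\
\av{\Cof\theta}=\av A\right\}.$$
Taking mean values, we see that $\lambda(A)\ge1$. Its finiteness is part of our
main result.

\begin{thm}\label{th:per}
The infimum is attained, $\lambda(A)\le d$, and
\begin{equation}\label{main}
\av{(\det A)^{\frac1{d-1}}}\le\Phi(\lambda(A))\,(\det\av A)^{\frac1{d-1}}.
\end{equation}
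\end{thm}

Thus (\ref{main}) is strictly stronger than (\ref{Sper}) unless $A$ is special.
The statement is invariant under the congruences $A\mapsto PA(P^{-1}\cdot)P^T$,
so we may normalize $\av A=I_d$.

\begin{cor}[Stability and equality]\label{c:per}
Let $A$ be a periodic DPT with $\av A=I_d$, and set
$\delta:=1-\av{(\det A)^{\frac1{d-1}}}$.
\begin{enumerate}
\item There is a convex $\theta$, with $\theta-\frac12|x|^2$ periodic, such that
\begin{equation}\label{stab}
A\le\bigl(1+(d-1)\sqrt\delta\,\bigr)\Cof\theta,\qquad
\av{|A-\Cof\theta|}\le2d(d-1)\sqrt\delta.
\end{equation}
\item If $A\in L^1(\R^d/\Gamma)$, the infimum of $\av{|A-C|}$ over the smooth
extremals $C$ of (\ref{Sper}) with mean $I_d$ is at most $2d(d-1)\sqrt\delta$.
\item Equality holds in (\ref{Sper}) if and only if $A=\Cof\theta$, where
$\theta$ is convex, ${\rm D}^2\theta$ is periodic and $\MA\theta$ is absolutely
continuous.
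\end{enumerate}
\end{cor}

The constants do not depend on the lattice. The last item confirms Serre's
expectation. The condition on $\MA\theta$ cannot be omitted: replacing
$\frac12|x|^2$ by $a|x|-\frac12a^2$ in a small ball $B_a$ produces an integrable
special tensor for which $\MA\theta$ has an atom.

\subsection{Whole space and bounded domain}

Let now $A\ge0$ be a non-zero tensor of finite mass over $\R^d$, such that
$\Div A$ is a finite measure. This covers (\ref{Sconv}), after extension by
zero. We write $-\Div A=\nu\mu$, where $\mu\ge0$ is a measure and $|\nu|=1$.
Since $\mu\ne0$ (see Section \ref{s:conv}), we may multiply $A$ by a constant so
that
\begin{equation}\label{norm}
\mu(\R^d)=|S^{d-1}|.
\end{equation}
Serre's inequality then says that the deficit
$$\delta:=1-\frac1{|B_1|}\int_{\R^d}(\det A)^{\frac1{d-1}}dx$$
is non-negative. We complete $A$ into a DPT by carrying each force to infinity
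along a ray:
$$A^\sharp:=A+\int_{\R^d}\nu(x)\otimes\nu(x)\;
{\mathcal H}^1|_{x+\R^+\nu(x)}\;d\mu(x).$$
In this context we set
$$\lambda(A):=\inf\left\{\lambda\ge1\ :\ A^\sharp\le\lambda\Cof\theta,\
\theta:\R^d\to\R\hbox{ convex and $1$-Lipschitz}\right\}.$$

\begin{thm}\label{th:space}
Under (\ref{norm}), the infimum is attained by some $\theta$, we have
$\lambda(A)\le d$, and
\begin{equation}\label{mainRd}
\int_{\R^d}(\det A)^{\frac1{d-1}}dx\le\Phi(\lambda(A))\,|B_1|.
\end{equation}
Moreover, for every ball $B_R(x_0)$,
\begin{equation}\label{stabRd}
|A^\sharp-\Cof\theta|(B_R(x_0))\le2(d-1)|S^{d-1}|\,R\sqrt\delta.
\end{equation}
\end{thm}

\begin{cor}\label{c:conv}
Let $\Omega$ be a convex open set contained in a ball of radius $R$. Let
$A\in L^1(\Omega)$ be a DPT with an integrable normal trace, normalized by
$\|A\vec n\|_{L^1(\partial\Omega)}=|S^{d-1}|$. Then there is a convex,
$1$-Lipschitz function $\theta$ such that, in $\Omega$,
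$$A\le\bigl(1+(d-1)\sqrt\delta\,\bigr)\Cof\theta,\qquad
|A-\Cof\theta|(\Omega)\le2(d-1)|S^{d-1}|\,R\sqrt\delta.$$
Such an $A$ achieves equality in (\ref{Sconv}) if and only if $A=\Cof\theta$ in
$\Omega$, where $\theta$ is convex, $\MA\theta$ is absolutely continuous in
$\Omega$, and $\partial\theta(\Omega)$ is $B_1$ up to a null set.
\end{cor}

For $d=2$ and $A={\bf1}_EI_2$, (\ref{mainRd}) reads
$|E|\le\lambda\,{\rm per}(E)-\pi\lambda^2$. This has the form of Bonnesen's
refinement of the isoperimetric inequality \cite{Os}.

\subsection{Sharpness}

\begin{prop}\label{p:sharp}
Let $d\ge3$ and $\ell\in[1,d]$. Let $Y$ be either $\R^d/\Z^d$ or $B_1$. There
are bounded DPTs $A_m$ over $Y$, normalized as in Corollary \ref{c:per} or
\ref{c:conv} respectively, such that
$$\lambda(A_m)\to\ell,\qquad
\frac1{|Y|}\int_Y(\det A_m)^{\frac1{d-1}}dx\to\Phi(\ell).$$
In addition,
$$\liminf_{m\to\infty}\ \inf_\theta\frac{|A_m-\Cof\theta|(Y)}{|Y|}
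\ge\ell^{\frac1{d-1}}-1,$$
where $\theta$ runs over the convex functions with $\theta-\frac12|x|^2$
periodic, respectively over the $1$-Lipschitz convex functions.
\end{prop}

Hence the bound $\lambda(A)\le d$ is optimal, and $\Phi$ cannot be replaced by a
continuous function that is smaller somewhere in $[1,d]$. Letting $\ell\to1$ and
using (\ref{quad}), we also see that $\sqrt\delta$ cannot be replaced by
$o(\sqrt\delta)$ in either corollary. We do not claim that the constants in
front of $\sqrt\delta$ are optimal.

\section{Application to gas dynamics}\label{s:gas}

Let $d=1+n$ and $x=(t,y)$. As observed in \cite{S1}, the conservation of mass
and momentum, for the Euler system or for a kinetic equation, says that
$$A=\begin{pmatrix}\rho&m^T\\ m&S\end{pmatrix}$$
is a DPT. Our theorem bounds the whole flow by a single convex potential.

\begin{thm}\label{th:gas}
Let $A\in L^1((0,T)\times\R^n)$ be a DPT whose traces $(\rho,m)$ at $t=0$ and
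$t=T$ are integrable, with total mass $M_0>0$. Let $v>0$ satisfy
$\|m(0)\|_{L^1}+\|m(T)\|_{L^1}\le vM_0$. Then there is a convex function
$\theta(t,y)$ such that
$$A\le\Cof\theta,\qquad
\frac{|\partial_t\theta|^2}{v^2}+|\nabla_y\theta|^2\le
\left(\frac{3(n+1)M_0}{|S^n|}\right)^{\frac2n}.$$
\end{thm}

If the energy stays below $E_0$, one may take $v=\sqrt{8E_0/M_0}$, independently
of $T$. For the Euler system $\det A=\rho p^n$, whence
$\rho^{\frac1n}p\le\det\nabla^2\theta$ almost everywhere. Integrating, we
recover Serre's estimate
$\iint\rho^{\frac1n}p\,dy\,dt\le c_nM_0^{\frac1n}\sqrt{M_0E_0}$.

\section{Construction of the potential}\label{s:constr}

\subsection{Convex functions and cofactors}\label{ss:facts}

We use the following classical facts about convex functions on $\R^d$.
\begin{description}
\item[(a)] (Alexandrov, see \cite{EG}.) Almost everywhere, $\theta$ has a
second-order Taylor expansion. Its Hessian $\nabla^2\theta$ is the density of
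the absolutely continuous part of ${\rm D}^2\theta\ge0$, and it is the a.e.\
limit of $\nabla^2(\eta_r*\theta)$. Looking at density points, one sees that two
convex functions have the same Hessian a.e.\ on the set where they coincide.
\item[(b)] (Bedford \& Taylor \cite{BT}; see \cite[Section 2]{La} for the real
version.) The minors of the Hessian extend from smooth convex functions to all
convex functions, as Radon measures which are weakly continuous under locally
uniform convergence. This defines $\Cof\theta$, which is a DPT, and $\MA\theta$,
which is Alexandrov's measure $E\mapsto|\partial\theta(E)|$. For
$\theta\in C^{1,1}$, they are given by the pointwise formulas.
\item[(c)] The absolutely continuous parts of $\Cof\theta$ and $\MA\theta$ have
densities $\widehat{\nabla^2\theta}$ and $\det\nabla^2\theta$. Indeed, for a.e.\
$x$, the functions
$h\mapsto r^{-2}(\theta(x+rh)-\theta(x)-r\nabla\theta(x)\cdot h)$ converge to
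$\frac12h^T\nabla^2\theta(x)h$. One applies (b) and Lebesgue's differentiation
theorem.
\end{description}

For a unit vector $\xi$ and $H\in{\bf Sym}_d^+$, the number $\xi^T\widehat H\xi$
is the determinant of the restriction of the form $H$ to $\xi^\perp$. Therefore
$$g_\xi(H):=(\xi^T\widehat H\xi)^{\frac1{d-1}}$$
is concave and non-decreasing over ${\bf Sym}_d^+$, and
\begin{equation}\label{gxi}
(d-1)\,g_\xi(H)\le(I_d-\xi\otimes\xi):H.
\end{equation}

Given $G,H\in{\bf Sym}_d^+$, we say that $H$ is {\em slack for $G$} if both $H$
and $\widehat H-G$ are positive definite.

\begin{lemma}\label{l:alg}
If $H$ is not slack for $G$, then $G:H\ge\det H$. If in addition
$\widehat H\ge G$, then
$$G:H\ge\det H+(d-1)(\det G)^{\frac1{d-1}}.$$
\end{lemma}

\bepr
If $H$ is singular, then $\det H=0$, and $\widehat H\ge G$ forces $\det G=0$.
Both claims reduce to $G:H\ge0$.

Otherwise, let $\kappa_1\ge\cdots\ge\kappa_d\ge0$ be the eigenvalues of
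$H^{1/2}GH^{1/2}$. Their sum is $G:H$. Since
$H^{1/2}\widehat HH^{1/2}=(\det H)I_d$, the assumption means that
$\kappa_1\ge\det H$, which gives the first claim. If $\widehat H\ge G$, then
$\kappa_1=\det H$, hence $\kappa_2\cdots\kappa_d=\det G$. We apply the
arithmetic-geometric mean inequality to these $d-1$ numbers.
\enpr

\subsection{An abstract statement}

We treat two settings together.
\begin{description}
\item[Torus.] Here $X=\R^d/\Gamma$ and $V=|X|$. The class $\PP$ consists of the
convex functions $\theta$ such that $\phi:=\theta-\frac12|x|^2$ is
$\Gamma$-periodic.
\item[Whole space.] Here $X=\R^d$ and $V=|B_1|$. The class $\PP$ consists of the
$1$-Lipschitz convex functions, and $\phi:=\theta$.
\end{description}
In both cases $\PP$ is stable under maximum, mollification and addition of
constants. The functions $\phi$ are equi-Lipschitz; on the torus this follows,
as in \cite{S1}, from the convexity inequality
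$|\nabla\phi\cdot\gamma|\le\frac12|\gamma|^2$ for $\gamma\in\Gamma$. Thus
$\{\theta\in\PP:\theta(0)=0\}$ is compact for locally uniform convergence. On
the torus, minors being null Lagrangians, every $\theta\in\PP$ satisfies
\begin{equation}\label{null}
\av{\Cof\theta}=I_d,\qquad\av{\MA\theta}=1.
\end{equation}

\begin{prop}\label{p:key}
Let $A\ge0$ be a tensor over $X$ such that
\begin{equation}\label{hyp}
\int_XA:\nabla^2u\le dV\qquad\hbox{for every smooth }u\in\PP.
\end{equation}
Then there exist $\theta\in\PP$ and $\lambda\in[1,d]$ such that
$$A\le\lambda\Cof\theta,\qquad
\int_X(\det A)^{\frac1{d-1}}dx\le\Phi(\lambda)V.$$
\end{prop}

The idea is to solve the degenerate elliptic equation which says that
$\lambda\widehat{\nabla^2\theta}-A$ is non-negative and singular, and then to
integrate Lemma \ref{l:alg}. The tools are standard in the theory of viscosity
solutions: Perron's method and inf-convolution \cite{CIL}, and a vanishing
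zeroth-order term to select the constant $\lambda$, as in the work of Lions,
Papanicolaou \& Varadhan on cell problems. We give all the arguments.

\subsection{Proof of Proposition \ref{p:key}}

We may assume $A\ne0$. In Steps 1 to 4 we also assume that $A$ is a continuous
function with compact support $K\subset X$, and we fix $\epsilon>0$. Let
$\omega$ bound the oscillation of $\phi$ over $K$, for all $\theta\in\PP$.

\paragraph{Step 1. The largest subsolution.}
Call $\theta\in\PP$ a {\em subsolution} if
\begin{equation}\label{sub}
\widehat{\nabla^2\theta}\ge e^{\epsilon\phi}A\qquad\hbox{almost everywhere.}
\end{equation}
For large $M$, the function $\frac12|x|^2-M$ (torus) or $\sqrt{1+|x|^2}-M$
(whole space) is a subsolution. By (a), the maximum of two subsolutions is a
subsolution.

By (c), a subsolution satisfies
$$e^{\epsilon\min_K\phi}\int_X\Tr A\,dx\le(\Tr\Cof\theta)(K).$$
The right-hand side is bounded over $\PP$, by compactness and (b). Since the
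functions $\phi$ are equi-Lipschitz, the subsolutions are locally uniformly
bounded above.

Next, let subsolutions $\theta_k$ converge locally uniformly to $\theta$. We
have $\nabla^2(\eta_r*\theta_k)\ge\eta_r*\nabla^2\theta_k$. The monotonicity of
$g_\xi$ and Jensen's inequality give
$$g_\xi\bigl(\nabla^2(\eta_r*\theta_k)\bigr)\ge
\eta_r*\left[(e^{\epsilon\phi_k}\xi^TA\xi)^{\frac1{d-1}}\right].$$
Let $k\to\infty$, and then $r\to0$. By (a), we obtain (\ref{sub}) for $\theta$.

From now on, $\theta$ denotes the supremum of all subsolutions. By
equicontinuity and stability under maximum, it is the locally uniform limit of
an increasing sequence of subsolutions. Hence it is a subsolution. We set
$G:=e^{\epsilon\phi}A$, a continuous tensor.

\paragraph{Step 2. There is no slack.}
Suppose that, for some $z,p\in\R^d$ and $H\in{\bf Sym}_d^+$,
\begin{equation}\label{touch}
\theta(z+h)\ge\theta(z)+p\cdot h+\tfrac12h^THh+o(|h|^2).
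\end{equation}
We claim that $H$ is not slack for $G(z)$.

Assume that it is. For $\gamma>0$ small, $H':=H-\gamma I_d$ is positive definite
and $\widehat{H'}-(1+\gamma)G(z)\in{\bf SPD}_d$. Set
$Q(z+h):=\theta(z)+p\cdot h+\frac12h^TH'h$. For $r$ small, we have
$$\widehat{H'}\ge(1+\gamma)G(x),\qquad
Q(x)\le\theta(x)-\frac\gamma4|x-z|^2\qquad\hbox{in }B_r(z).$$
Choose $0<s<\gamma r^2/16$ with $e^{\epsilon s}\le1+\gamma$. Define
$\theta':=\max(\theta,Q+s)$ in $B_r(z)$, and $\theta':=\theta$ elsewhere. Then
$\theta'=\theta$ outside $B_{r/2}(z)$, so $\theta'$ is locally convex, hence
convex. Besides, $\theta\le\theta'\le\theta+s$ and $\theta'(z)=\theta(z)+s$.

On the torus, we take $r$ so small that the $\Gamma$-translates of $B_r(z)$ are
disjoint, and we extend $\theta'-\theta$ periodically. Convexity is preserved,
because the $\Gamma$-translates of $\theta$ differ from $\theta$ by affine
functions. In the whole space, (\ref{touch}) with $H\in{\bf SPD}_d$ and the
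Lipschitz bound imply $|p|<1$. We then take $r$ so small that $|\nabla Q|\le1$
in $B_r(z)$. In both cases $\theta'\in\PP$.

Where $\theta'>\theta$, we have
$\widehat{\nabla^2\theta'}=\widehat{H'}\ge e^{\epsilon s}G\ge
e^{\epsilon\phi'}A$. Elsewhere (\ref{sub}) holds for $\theta'$ by (a). Thus
$\theta'$ is a subsolution, which contradicts the maximality of $\theta$.

\paragraph{Step 3. An inequality between measures.}
For $\tau>0$, consider the Moreau envelope
$$\theta_\tau(x):=\min_z\left(\theta(z)+\frac{|x-z|^2}{2\tau}\right),$$
and let $z_\tau(x)$ be the minimizer. The function $\theta_\tau$ is convex and
$C^{1,1}$. As $\tau\to0$, we have $\theta_\tau\to\theta$ and $z_\tau(x)\to x$,
locally uniformly. With $z=z_\tau(x)$, the definition gives
$$\theta(z+h)-\theta(z)\ge\theta_\tau(x+h)-\theta_\tau(x).$$
For a.e.\ $x$, (\ref{touch}) therefore holds at $z_\tau(x)$ with
$H=\nabla^2\theta_\tau(x)$. Step 2 and Lemma \ref{l:alg} yield
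$$\det\nabla^2\theta_\tau\le(G\circ z_\tau):\nabla^2\theta_\tau
\qquad\hbox{a.e.}$$
Since $G\circ z_\tau\to G$ locally uniformly, (b) allows us to pass to the
limit. We find that the measure $G:{\rm D}^2\theta-\MA\theta$ is non-negative.

It is thus at least its absolutely continuous part, whose density is
$G:\nabla^2\theta-\det\nabla^2\theta$. For a.e.\ $x$, the matrix
$H=\nabla^2\theta(x)$ is not slack for $G(x)$ by Step 2, and
$\widehat H\ge G(x)$ by Step 1. The second part of Lemma \ref{l:alg} gives
\begin{equation}\label{meas}
\MA\theta+(d-1)(\det G)^{\frac1{d-1}}dx\le G:{\rm D}^2\theta.
\end{equation}

\paragraph{Step 4. Integration.}
We have $(\MA\theta)(X)=V$. On the torus, this is (\ref{null}). In the whole
space, choose $M$ so large that $|x|-M<\theta$ on $K$. Then $\max(\theta,|x|-M)$
is a subsolution, because it equals $\theta$ near $K$ and (\ref{sub}) is
automatic outside $K$. By maximality, $\theta\ge|x|-M$. Hence $\theta-p\cdot x$
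has a minimum whenever $|p|<1$, and
$B_1\subset\partial\theta(\R^d)\subset\overline{B_1}$.

Define $\lambda>0$ by $\lambda^{-1}=\min_Ke^{\epsilon\phi}$. Then
$A\le\lambda G\le e^{\epsilon\omega}A$. By (\ref{sub}) and (c), it follows that
$A\le\lambda\Cof\theta$. Applying (\ref{hyp}) to $\eta_r*\theta$ and letting
$r\to0$, we get $\int_XA:{\rm D}^2\theta\le dV$. Integrating (\ref{meas}) over
$X$, we obtain
$$V+(d-1)\lambda^{-\frac d{d-1}}\int_X(\det A)^{\frac1{d-1}}dx\le
\frac{e^{\epsilon\omega}}\lambda\,dV,$$
that is
\begin{equation}\label{eps}
\int_X(\det A)^{\frac1{d-1}}dx\le
\lambda^{\frac1{d-1}}\,\frac{de^{\epsilon\omega}-\lambda}{d-1}\,V.
\end{equation}
In particular, $\lambda\le de^{\epsilon\omega}$.

\paragraph{Step 5. General tensors.}
Set $A_k:=\eta_{1/k}*(\chi_kA)$, where $\chi_k\equiv1$ on the torus and
$\chi_k={\bf1}_{B_k}$ in the whole space. These tensors are continuous,
compactly supported, and non-zero for large $k$. They satisfy (\ref{hyp}),
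because
$$\int_XA_k:\nabla^2u\le\int_XA:\nabla^2(\eta_{1/k}*u).$$
They converge to $A$ weakly, and to its density almost everywhere.

We apply Steps 1 to 4 to $A_k$, choosing $\epsilon_k$ such that
$\epsilon_k\omega_k\to0$. This provides $\theta_k$ and $\lambda_k$ with
$A_k\le\lambda_k\Cof\theta_k$ and (\ref{eps}). Along a subsequence,
$\theta_k-\theta_k(0)\to\theta\in\PP$ and $\lambda_k\to\lambda\in[0,d]$. Then
$A\le\lambda\Cof\theta$ by (b), and Fatou's lemma gives
$\int_X(\det A)^{\frac1{d-1}}dx\le\Phi(\lambda)V$. If $\lambda<1$, both
conclusions remain true with $1$ in place of $\lambda$.
\enpr

\section{Whole space and convex domain: proofs}\label{s:conv}

\subsection{Proof of Theorem \ref{th:space}}

For a test field $Z$, we have $\int A:\nabla Z=\int\nu\cdot Z\,d\mu$, while the
ray issued from $x$ contributes $-\nu(x)\cdot Z(x)$. Hence $A^\sharp$, which is
locally finite, is a DPT.

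Let $u\in\PP$ be smooth. Take $Z=\chi(x/L)\nabla u$, where $\chi$ is a radially
non-increasing cut-off equal to $1$ near the origin, and let $L\to\infty$. Since
$A$ has finite mass, the term containing $\nabla\chi$ tends to zero. By monotone
convergence,
$$\int A:\nabla^2u=\int\nu\cdot\nabla u\,d\mu.$$
The choice $u=\sqrt{1+|x|^2}$ shows in passing that $\mu=0$ would imply $A=0$.
Along a ray,
$$\int_0^\infty\nu^T\nabla^2u(x+s\nu)\nu\,ds=u_\infty(\nu)-\nu\cdot\nabla u(x),
\qquad u_\infty(\nu):=\lim_{s\to\infty}\frac{u(s\nu)}s\le1.$$
Therefore
\begin{equation}\label{deg}
\int A^\sharp:\nabla^2u=\int u_\infty(\nu)\,d\mu\le|S^{d-1}|=d|B_1|,
\end{equation}
with equality if $u-|x|$ is bounded.

Proposition \ref{p:key} thus applies to $A^\sharp$. It provides a
$\lambda\in[\lambda(A),d]$. Since $A\le A^\sharp$ and
$\Phi(\lambda)\le\Phi(\lambda(A))$, we obtain (\ref{mainRd}). The infimum
defining $\lambda(A)$ is attained, by compactness and (b).

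To prove (\ref{stabRd}), we first check that
\begin{equation}\label{degC}
\int\Cof\theta:\nabla^2u\le|S^{d-1}|\qquad
\hbox{for }\theta\in\PP\hbox{ and smooth }u\in\PP.
\end{equation}
Suppose that $\theta$ is smooth and that $\theta-|x|$ is bounded below, so that
$\int\det\nabla^2\theta\,dx=|B_1|$. For $H,U\in{\bf Sym}_d^+$ and $s>0$, one has
$\det(H+sU)\ge\det H+s\widehat H:U$. Hence
$$|B_1|+s\int\Cof\theta:\nabla^2u\le\int\det\nabla^2(\theta+su)\,dx
\le(1+s)^d|B_1|,$$
and we let $s\to0$. A general $\theta\in\PP$ is a locally uniform limit of such
functions, namely mollifications of $\max(\theta,|x|-M)$. The left-hand side of
(\ref{degC}) is lower semi-continuous in $\theta$ by (b), so (\ref{degC})
follows.

Now write $\lambda=\lambda(A)$, let $\theta$ be optimal, and set
$E:=\lambda\Cof\theta-A^\sharp\ge0$. Let $u_0$ equal $\frac1{2R}|x-x_0|^2$ in
$B_R(x_0)$ and $|x-x_0|-\frac R2$ outside. The function $u=\eta_r*u_0$ belongs
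to $\PP$ and achieves equality in (\ref{deg}). Its Hessian is $\frac1RI_d$ in
$B_{R-r}(x_0)$. Using (\ref{deg}) and (\ref{degC}), and letting $r\to0$, we get
$$|A^\sharp|(B_R(x_0))\le|S^{d-1}|R,\qquad
|E|(B_R(x_0))\le(\lambda-1)|S^{d-1}|R.$$
Because
\begin{equation}\label{split}
A^\sharp-\Cof\theta=\frac{(\lambda-1)A^\sharp-E}\lambda\,,
\end{equation}
the left-hand side of (\ref{stabRd}) is at most $2(\lambda-1)|S^{d-1}|R$.
Finally, (\ref{mainRd}) and (\ref{quad}) give $\lambda-1\le(d-1)\sqrt\delta$.
\enpr

\subsection{Proof of Corollary \ref{c:conv}}

We extend $A$ by zero, so that $\nu\mu=A\vec n\,ds$ on $\partial\Omega$. Let us
show that $\vec n\cdot A\vec n\ge0$ almost everywhere on the boundary.

We may assume $0\in\Omega$. Let $j$ be the gauge function of $\Omega$, and set
$u:=\eta_r*(j-1+\epsilon)_+$, which is convex. For a test function $\zeta\ge0$
and $r$ small with respect to $\epsilon$,
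$$\int_{\partial\Omega}\zeta\,A\vec n\cdot\nabla u\,ds
=\int_\Omega\left(\zeta A:\nabla^2u+A\nabla\zeta\cdot\nabla u\right)dx
\ge-C\int_{\Omega\cap\{j\ge1-2\epsilon\}}|A|\,dx,$$
where $C$ depends only on $\zeta$ and $\Omega$. At almost every boundary point,
$j$ is differentiable, and there $\nabla u\to\nabla j=|\nabla j|\,\vec n\ne0$
boundedly as $r\to0$. Letting $r\to0$ and then $\epsilon\to0$ proves the claim.

Consequently, $\mu$-almost every ray stays on the outer side of a supporting
hyperplane and misses $\Omega$. Thus $A^\sharp=A$ in $\Omega$, and the estimates
follow from Theorem \ref{th:space} and (\ref{quad}).

If $\delta=0$, then $A=\Cof\theta$ in $\Omega$, and (c) gives
$\int_\Omega\det\nabla^2\theta\,dx=|B_1|$. Since
$\partial\theta(\R^d)\subset\overline{B_1}$, this is the whole mass of
$\MA\theta$. Hence $\MA\theta$ is absolutely continuous, and
$\partial\theta(\Omega)$ has full measure in $B_1$. Conversely, these properties
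and (c) give $\int_\Omega(\det A)^{\frac1{d-1}}dx=(\MA\theta)(\Omega)=|B_1|$.
\enpr

\section{Periodic tensors: proofs}

\subsection{Proof of Theorem \ref{th:per}}

The congruence by $P$ transforms $\Cof\theta$ into $\Cof\tilde\theta$, where
$\tilde\theta=|\det P|^{\frac2{d-1}}\theta\circ P^{-1}$. It therefore preserves
$\lambda(A)$, and it multiplies both sides of (\ref{main}) by the same factor.
We thus assume $\av A=I_d$.

If ${\rm D}^2\theta$ is periodic with mean $S\ge0$, then
$\av{\Cof\theta}=\widehat S$, which equals $I_d$ only for $S=I_d$. Up to linear
functions, the competitors in the definition of $\lambda(A)$ are then the
elements of $\PP$.

For smooth $u\in\PP$, the constraint $\Div A=0$ gives
$\av{A:\nabla^2u}=\Tr\av A=d$, which is (\ref{hyp}). Proposition \ref{p:key}
provides a $\lambda\in[\lambda(A),d]$ such that
$\av{(\det A)^{\frac1{d-1}}}\le\Phi(\lambda)\le\Phi(\lambda(A))$. The infimum is
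attained by compactness and (b).
\enpr

\subsection{Proof of Corollary \ref{c:per}}

Let $\lambda=\lambda(A)$, and let $\theta\in\PP$ be optimal. By (\ref{main}) and
(\ref{quad}), $\lambda-1\le(d-1)\sqrt\delta$. The tensor
$E=\lambda\Cof\theta-A\ge0$ satisfies $\av{|E|}=d(\lambda-1)$, while
$\av{|A|}=d$. The identity (\ref{split}), with $A$ in place of $A^\sharp$, gives
(\ref{stab}).

By (c) and (\ref{null}), for any $u\in\PP$ the deficit of $\Cof u$ is the mean
value of the singular part of $\MA u$. Together with (\ref{stab}), this proves
the third item. It also shows that $C_r:=\Cof(\eta_r*\theta)$ is a smooth
extremal.

Suppose that $A\in L^1$. As $r\to0$, $C_r$ tends a.e.\ to
$C:=\widehat{\nabla^2\theta}$. The function $|A-C_r|-|C_r|$ is dominated by
$|A|$, and $\av{|C_r|}=d$. Hence
$$\av{|A-C_r|}\longrightarrow\av{|A-C|}+d-\av{|C|}.$$
Since $d-\av{|C|}$ is the mean mass of the singular part of $\Cof\theta$, this
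limit equals $\av{|A-\Cof\theta|}$. The second item follows.
\enpr

\section{Sharpness: proof of Proposition \ref{p:sharp}}

\subsection{A laminate}

\begin{lemma}\label{l:lam}
Let $d\ge3$. There are symmetric, divergence-free fields $P_m$ over $Y$, with
$0\le P_m\le I_d$, whose two largest eigenvalues $p_m\ge q_m$ satisfy $p_m\to1$
and $q_m\to0$ in measure. On the torus, $\av{P_m}=\frac1dI_d$. In the ball,
$P_m=\frac1dI_d$ near the boundary.
\end{lemma}

\bepr
It suffices to obtain the bounds $0\le P_m\le I_d$ up to a uniform $o(1)$. A
convex combination with $\frac1dI_d$, of small weight, then restores them.

We begin with the torus. Let $h$ be a $1$-periodic function with
$h''={\bf1}_{(0,1/d)}-\frac1d$ over $(0,1)$. Split $(0,1)$ into equal intervals
$J_1,\ldots,J_{d-1}$. Let $\zeta_j\in C_c^\infty(J_j)$ take values in $[0,1]$
and equal $1$ on an interval that fills most of $J_j$. Because $d\ge3$, we may
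choose for each $j$ an index $k\in\{1,\ldots,d-1\}$ distinct from $j$. For
$x_d\in J_j$ and a large integer $N$, set $f:=N^{-2}\zeta_j(x_d)h(Nx_k)$ and
$$P:=\Bigl(1-\frac1d-\partial_k^2f\Bigr)E_{jj}
+\Bigl(\frac1d+\partial_k^2f\Bigr)E_{dd}
+(\partial_d^2f)E_{kk}-(\partial_k\partial_df)(E_{kd}+E_{dk}),$$
where $E_{ab}=e_a\otimes e_b$.

The part of $P$ that does not involve $f$ depends only on $x_d$ and has a
constant last column. It is divergence-free, with mean $\frac1dI_d$. The other
part vanishes near the interfaces and has mean zero. It is divergence-free by
inspection, since $f$ does not depend on $x_j$. The last two terms of $P$ are
$O(1/N)$. The first two form a convex combination of $E_{jj}$ and $E_{dd}$,
which equals one of these matrices wherever $\zeta_j=1$. Letting $N\to\infty$
and then $\zeta_j\to1$, we obtain the sequence.

For the ball, we localize a periodic field $P$ as above. For every symmetric
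field $U$, the tensor
$${\mathcal L}U:=\Delta U+({\rm div}\Div U)I_d-\nabla\Div U-(\nabla\Div U)^T$$
is symmetric and divergence-free. Let $U$ be the periodic solution, with mean
zero, of $\Delta U=P-\frac1dI_d$. It is of class $C^1$, because $P$ is bounded.
It satisfies $\Div U=0$, whence ${\mathcal L}U=P-\frac1dI_d$. For
$\zeta\in C_c^\infty(B_1)$ with values in $[0,1]$, we have
$$\tfrac1dI_d+{\mathcal L}\bigl(L^{-2}\zeta(x)U(Lx)\bigr)
=(1-\zeta(x))\tfrac1dI_d+\zeta(x)P(Lx)+O(1/L).$$
We let $L\to\infty$, then $\zeta\to1$, and extract a diagonal sequence.
\enpr

\subsection{Conclusion}

Set $\alpha:=\frac{d-\ell}{d-1}\in[0,1]$ and
$$A_m:=\alpha I_d+(\ell-\alpha)P_m.$$
Since $\alpha+\frac{\ell-\alpha}d=1$, this DPT is correctly normalized. Its
eigenvalues are bounded and tend to $(\ell,\alpha,\ldots,\alpha)$ in measure.
The mean value of $(\det A_m)^{\frac1{d-1}}$ therefore tends to
$\ell^{\frac1{d-1}}\alpha=\Phi(\ell)$.

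To bound $\lambda(A_m)$ from below, we use the fact that $I_d-P_m$ is a DPT too.
For smooth $\theta\in\PP$, an integration by parts gives
$$\int_Y(I_d-P_m):\nabla^2\theta\,dx\le(d-1)|Y|.$$
Indeed, this is an equality on the torus, and in the ball the left-hand side is
$(1-\frac1d)\int_{S^{d-1}}\nabla\theta\cdot\vec n\,ds$. By (a) and Fatou's
lemma, the inequality holds for every $\theta\in\PP$.

Let $\xi_m(x)$ be a measurable unit eigenvector of $P_m(x)$ associated with
$p_m$. Then $I_d-P_m\ge(1-q_m)(I_d-\xi_m\otimes\xi_m)$, and (\ref{gxi}) yields
\begin{equation}\label{test}
\frac1{|Y|}\int_Y(1-q_m)\,c^{\frac1{d-1}}dx\le1,\qquad
c:=\xi_m^T\widehat{\nabla^2\theta}\,\xi_m.
\end{equation}
On the other hand, $a_m:=\xi_m^TA_m\xi_m$ is bounded and tends to $\ell$ in
measure.

If $A_m\le\lambda\Cof\theta$ in $Y$, then $c\ge a_m/\lambda$ a.e. Thus
(\ref{test}) gives $\liminf\lambda(A_m)\ge\ell$. Theorems \ref{th:per} and
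\ref{th:space} give $\limsup\lambda(A_m)\le\ell$, because $\Phi$ is strictly
decreasing on $[1,d]$.

Finally, since $\ell\ge1$, every $c\ge0$ satisfies
$c^{\frac1{d-1}}\ge\ell^{\frac1{d-1}}-|c-\ell|$. We also have
$|c-\ell|\le|\widehat{\nabla^2\theta}-A_m|+|a_m-\ell|$. Inserting both in
(\ref{test}), we obtain
$$\frac{|A_m-\Cof\theta|(Y)}{|Y|}\ge\ell^{\frac1{d-1}}-1-o(1),$$
uniformly in $\theta\in\PP$.
\enpr

\section{Gas dynamics: proof of Theorem \ref{th:gas}}

We rescale time, as in \cite{S1}. Let $P={\rm diag}(v,I_n)$ and
$A':=v^{-2}PA(P^{-1}\cdot)P$, extended by zero outside $(0,vT)\times\R^n$. Its
first column is $(\rho,m/v)$, so that $\|\Div A'\|_{\mathcal M}\le3M_0$. By
Theorem \ref{th:space} and homogeneity, $A'\le\Cof\theta'$ for a convex function
with $|\nabla\theta'|^n\le3(n+1)M_0/|S^n|$. The function $\theta:=\theta'\circ P$
satisfies the stated gradient bound, and
$$\Cof\theta=v^2P^{-1}(\Cof\theta')(P\cdot)P^{-1}\ge A.$$
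\enpr

\end{document}
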